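\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathsf i}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\IG}{\operatorname{IG}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\title[Tracy--Widom criterion for the log-gamma polymer]{A necessary and sufficient condition for Tracy--Widom fluctuations of the log-gamma polymer}
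\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the log-gamma polymer in a rectangle of arbitrary shape, with arbitrary row and column parameters, all of which may vary along a sequence. We prove that the free energy converges to the GUE Tracy--Widom distribution, under some centering and scaling, if and only if one explicit function of the parameters tends to infinity. For i.i.d.\ weights with a fixed shape parameter, the condition is that both sides of the rectangle tend to infinity. Under the same condition the densities and all exponential moments converge, and the log-gamma line ensemble converges to the parabolic Airy line ensemble.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The log-gamma polymer}
Sepp\"al\"ainen's log-gamma polymer \cite{Sep} is the basic solvable example of a lattice directed polymer at positive temperature. It remains solvable when each row and each column carries its own parameter \cite{COSZ}. Barraquand, Corwin and Dimitrov \cite{BCD} proved that its free energy has GUE Tracy--Widom fluctuations under three assumptions: the weights are identically distributed, their law is fixed, and the aspect ratio of the rectangle stays in a compact subset of $(0,\infty)$. We remove all three assumptions and determine exactly which sequences of log-gamma polymers have these fluctuations.

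\begin{definition}
For $\theta>0$, let $\IG(\theta)$ be the law on $(0,\infty)$ with density $w^{-\theta-1}e^{-1/w}/\Gamma(\theta)$. Let $M,N\ge1$, and let $\alpha_1,\dots,\alpha_M$ and $a_1,\dots,a_N$ be real numbers with $\max a_j<\min\alpha_i$. Attach independent weights $w_{i,j}\sim\IG(\alpha_i-a_j)$ to the sites in column $i$ and row $j$. The \emph{partition function} is
\[
Z=\sum_{\pi}\prod_{(i,j)\in\pi}w_{i,j},
\]
where $\pi$ runs over the up-right lattice paths from $(1,1)$ to $(M,N)$.
\end{definition}

\subsection{GUE Tracy--Widom asymptotics}
Let $\Psi=\Gamma'/\Gamma$. By monotonicity of $\Psi'$, there is exactly one $z_c\in(\max a_j,\min\alpha_i)$ such that the positive numbers $x_j=z_c-a_j$ and $y_i=\alpha_i-z_c$ satisfy
\begin{equation}\label{crit}
\sum_{j=1}^N\Psi'(x_j)=\sum_{i=1}^M\Psi'(y_i)=:\kappa .
\end{equation}
Thus $w_{i,j}\sim\IG(x_j+y_i)$. Define
\begin{gather*}
\mu=-\sum_j\Psi(x_j)-\sum_i\Psi(y_i),\qquad
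\sigma^3=-\frac12\sum_j\Psi''(x_j)-\frac12\sum_i\Psi''(y_i),\\
\rho=\min(x_1,\dots,x_N,y_1,\dots,y_M),\qquad \Lambda=\sigma\min(1,\rho).
\end{gather*}
We consider a sequence of models indexed by $n$. All the data may depend on $n$, and we usually omit the index. We write $\chi$ for a random variable with the GUE Tracy--Widom distribution function $F_{\rm GUE}$.

\begin{theorem}\label{main}
For any sequence of log-gamma polymers the following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda\to\infty$.
\item[(ii)] There are $b_n\in\R$ and $c_n>0$ such that $(\log Z-b_n)/c_n\Rightarrow\chi$.
\item[(iii)] The density $f_n$ of $\mathcal F=(\log Z-\mu)/\sigma$ satisfies, for every $q>0$,
\[
\lim_{n\to\infty}\ \sup_{s\in\R}\,e^{q|s|}\,\big|f_n(s)-F_{\rm GUE}'(s)\big|=0 .
\]
\end{enumerate}
\end{theorem}

Statement (iii) includes convergence in total variation and convergence of all moments and exponential moments. For i.i.d.\ weights the criterion takes the following form.

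\begin{corollary}\label{iid}
Suppose that all weights have law $\IG(\theta)$, where $\theta>0$ may depend on $n$. Then {\rm(i)--(iii)} hold if and only if
\[
\min(M,N)\to\infty\qquad\text{and}\qquad \frac{\max(M,N)}{\theta\sqrt{\min(M,N)}}\to\infty .
\]
For bounded $\theta$, they hold if and only if $\min(M,N)\to\infty$.
\end{corollary}

\begin{remark}
In the i.i.d.\ case $\mathcal F$ is the rescaled free energy of \cite{BCD}, so Corollary \ref{iid} contains \cite[Theorem 1.2]{BCD}. The first Tracy--Widom result for this model is that of Borodin, Corwin and Remenik \cite{BCR}, for $M=N$ and small $\theta$. Krishnan and Quastel \cite{KQ} treated $M=N$ with any fixed $\theta$, and also $\theta\to\infty$ in the range that corresponds to $\theta=o(\sqrt N)$. Thin rectangles with $N=M^a$, $a<3/14$, fall under the universality theorem of Auffinger, Baik and Corwin \cite{ABC}. Finitely many critically tuned rows and columns are treated in \cite[Theorem 1.15]{BCD}, where the limit is of Borodin--P\'ech\'e type \cite{BP}.
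\end{remark}

\begin{remark}
Barraquand, Le Doussal and Rosso \cite{BLR} studied $M=N$ and $w_{i,j}\sim\IG(\theta(i^a+j^a))$, $a\ge0$, by a formal saddle point analysis. They predicted a transition at $a=1/2$, in place of Johansson's zero temperature threshold $a=1/3$ \cite{Joh}. For this model, with $\theta$ bounded, we have $\rho=\theta$ and
\[
\Lambda^3\asymp\sum_{i\le N}i^{-3a}+\theta\sum_{i\le N}i^{-2a}.
\]
Theorem \ref{main} therefore proves their phase diagram. For fixed $\theta$ the fluctuations are Tracy--Widom exactly when $a\le1/2$. For $a\in(1/3,1/2)$ and $\theta\to0$, they are Tracy--Widom exactly when $\theta N^{1-2a}\to\infty$.
\end{remark}

\subsection{Airy line ensemble asymptotics}
The same condition gives a limit for the whole free energy profile. Keep $z_c$, $\kappa$, $\sigma$ and $\rho$ as above. Continue the array to the right with any columns $i>M$ such that $y_i=\alpha_i-z_c\ge\rho$ and $\sum_i\Psi'(y_i)=\infty$. One may, for example, repeat $\alpha_M$.

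For $1\le k\le\min(m,N)$, let $Z_k(m)$ be the total weight of all $k$-tuples of disjoint up-right paths from $(1,1),\dots,(k,1)$ to $(m-k+1,N),\dots,(m,N)$. Put $Z_0(m)=1$ and $L_k(m)=\log(Z_k(m)/Z_{k-1}(m))$, so that $L_1(M)=\log Z$. Define
\[
t_m=\frac{1}{2\sigma^2}\Big(\sum_{i\le m}\Psi'(y_i)-\kappa\Big),\qquad
\mu_m=-\sum_j\Psi(x_j)-\sum_{i\le m}\Psi(y_i),\qquad
\ell_k(t_m)=\frac{L_k(m)-\mu_m}{\sigma},
\]
and interpolate $\ell_k$ linearly. Let $(\mathcal A_k)_{k\ge1}$ be the stationary Airy line ensemble \cite{CH}.

\begin{theorem}\label{airy}
If $\Lambda\to\infty$, then $(\ell_k(t))$ converges in distribution to $(\mathcal A_k(t)-t^2)$, in the topology of uniform convergence on compact subsets of $\mathbb N\times\R$.
\end{theorem}

By Theorem \ref{main} the hypothesis is also necessary. For log-gamma polymers, Tracy--Widom convergence at a single point thus forces convergence of the entire line ensemble.

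\begin{remark}
For i.i.d.\ weights, fixed $\theta$ and a fixed direction, Theorem \ref{airy} is due to Aggarwal and Huang \cite[Corollary 25.2]{AH}, who combined their characterization of the Airy line ensemble with the tightness results of \cite{BCD2,DW}. In that setting Zhang \cite{Zha} went on to prove convergence to the directed landscape. We use the characterization from \cite{AH}, and we prove tightness for general parameters here. We do not study space-time limits or rates of convergence.
\end{remark}

\subsection{Heuristic explanation for the criterion}
The Laplace transform of $Z$ is a Fredholm determinant built from a function $G(z)\approx-\sigma^3z^3/3$ and a factor $\pi/\sin\pi(v-w)$. The relevant values of $z$, $v$ and $w$ have size $1/\sigma$. The cubic approximation is good at distances much smaller than $\rho$, and the sine is nearly linear at distances much smaller than $1$. Both approximations hold exactly when $\Lambda$ is large. If the first fails, a few rows or columns contribute a fixed share of the fluctuations. If the second fails, the temperature remains visible in the limit, as it does for the KPZ equation at a finite time.

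\subsection{Outline}
Section \ref{S2} puts the Laplace transform formula of \cite{BCD} on new contours, and Section \ref{S3} computes its limit. Section \ref{S4} proves Theorem \ref{main} and Corollary \ref{iid}. Section \ref{S5} proves Theorem \ref{airy}. Appendix \ref{SA} contains the estimate on which the choice of contours rests. The letters $c,C$ denote positive constants that may change from line to line, and $\ii=\sqrt{-1}$.

\section{Laplace transform formula}\label{S2}

The contours of \cite{BCD} are rays of slope $\pm1$. Working on them produces residues of the sine factor, which are controlled in \cite{BCD} by an argument specific to i.i.d.\ weights and $M\ge N$. For general parameters these residues can be very large. We avoid them by using two contours at horizontal distance at most $1/2$ from each other, one on each side of a level curve of the integrand.

\subsection{The function $G$}
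On the plane cut along $\{r\in\R:|r|\ge\rho\}$, define
\[
G(z)=\mu z+\sum_j\log\frac{\Gamma(x_j+z)}{\Gamma(x_j)}-\sum_i\log\frac{\Gamma(y_i-z)}{\Gamma(y_i)},\qquad \Phi=e^G .
\]
For $s\in\R$ put $G_s(z)=G(z)+\sigma sz$ and $\Phi_s=e^{G_s}$. Let $\mathcal R$ be the multiset of all numbers $y_i+l$ and $-(x_j+l)$ with $l\in\mathbb Z_{\ge0}$. Then $\min|r|=\rho$, $\sum|r|^{-3}=\sigma^3$ and $\sum r^{-2}=2\kappa$, while \eqref{crit} says that $\sum\sgn(r)r^{-2}=0$. The Weierstrass product for $\Gamma$ therefore gives
\begin{equation}\label{prod}
G(z)=\sum_{r\in\mathcal R}\sgn(r)E(z/r),\qquad E(z)=\log(1-z)+z+z^2/2 .
\end{equation}
In particular,
\begin{equation}\label{taylor}
|G(z)+\sigma^3z^3/3|\le\sigma^3|z|^4/\rho\qquad\text{for }|z|\le\rho/2 .
\end{equation}
From $\sigma^3\le2\kappa/\rho$ and $\Psi'(x)\le x^{-2}+x^{-1}$ we get
\begin{equation}\label{basic}
\kappa\ge\sigma^2\Lambda/2,\qquad \Psi'(\rho)\le2\sigma^2/\Lambda^2,\qquad \min(M,N)\ge\kappa/\Psi'(\rho)\ge\Lambda^3/4 .
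\end{equation}
The decay of our integrands is measured by
\[
S(\eta)=\sum_{r\in\mathcal R}\frac{\eta^2}{|r|(r^2+\eta^2)} .
\]
For $\eta\ge0$ it satisfies
\begin{equation}\label{Sbound}
S(\eta)\ge\tfrac12\sigma\min(\sigma\eta,\Lambda)^2,\qquad S(\eta)\ge\tfrac13\Lambda^3\log(1+\eta^2).
\end{equation}
The first bound follows from $S(\eta)\ge\sigma^3\eta^2/(1+\eta^2/\rho^2)$. For the second, let $x$ be one of the $x_j$ or $y_i$, and compare sums over $l$ with integrals. The terms with $|r|=x+l$ contribute at least $\frac12\log(1+\eta^2/x^2)\ge\frac12\min(1,x^{-2})\log(1+\eta^2)$ to $S(\eta)$. They contribute at most $x^{-3}+x^{-2}/2\le\frac32\min(1,x^{-2})\min(1,\rho)^{-3}$ to $\sigma^3$.

\subsection{The contours}
The following result is proved in Appendix \ref{SA}.

\begin{proposition}\label{level}
There are absolute constants $c,C>0$ and $c_0\in(0,1/4)$, and for each $s\in\R$ a constant $A\ge1+2|s|$, such that the following holds when $\Lambda\ge A$ and $\eta\ge A/\sigma$. The function $\xi\mapsto\Re G_s(\xi+\ii\eta)$ has exactly one zero $\gamma(\eta)$ in $[-\eta,\eta]$. The function $\gamma$ is smooth, $|\gamma'|\le C$, and
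\[
\pm\Re G_s\big(\gamma(\eta)\pm\varepsilon+\ii\eta\big)\ge c\,\varepsilon S(\eta)\qquad\text{for }0\le\varepsilon\le c_0\eta .
\]
\end{proposition}

Extend $\gamma$ to an even function on $\R$ that is linear on $[0,A/\sigma]$ and vanishes at $0$. Put $\epsilon(\eta)=c_0\min(1,\max(A/\sigma,|\eta|))$ and
\[
\mathcal V=\{\gamma(\eta)-\epsilon(\eta)+\ii\eta:\eta\in\R\},\qquad
\mathcal W=\{\gamma(\eta)+\epsilon(\eta)+\ii\eta:\eta\in\R\}.
\]
These are Lipschitz graphs over the imaginary axis, with an absolute Lipschitz constant. All contours are oriented upwards.

\subsection{Laplace transform on the new contours}
Let $\bar Z=e^{-\mu}Z$, and let $C_{a,\omega}$ be the union of the two rays $a+e^{\pm\ii\omega}\R_{\ge0}$. For a kernel $K$ on a contour $\mathcal C$ we write
\[
\det(I+K)_{\mathcal C}=1+\sum_{k\ge1}\frac1{k!}\int_{\mathcal C^k}\det[K(v_a,v_b)]_{a,b=1}^k\prod_{a=1}^k\frac{dv_a}{2\pi\ii}.
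\]
If $|K(v,v')|$ is bounded by an integrable function of $v$, then Hadamard's inequality gives a summable majorant for this series. Our starting point is the following formula, written with $z_c$ as the origin. It does not use \eqref{crit}.

\begin{proposition}[{\cite[Theorem 2.12]{BCD}}]\label{start}
Let $N\ge9$, $u>0$ and $-\min x_j<a<b<\min y_i$. Then $\E e^{-u\bar Z}=\det(I+K_u)_{C_{a,3\pi/4}}$, where
\[
K_u(v,v')=\frac1{2\pi\ii}\int\frac{\pi}{\sin\pi(v-w)}\,\frac{\Phi(v)}{\Phi(w)}\,\frac{u^{w-v}}{w-v'}\,dw .
\]
The $w$ contour is $C_{b,\pi/4}$, modified in a bounded region so that the poles $v'$ and $v-l$ lie on its left, and the poles $v+1+l$ and $y_i+l$ lie on its right, for all $l\in\mathbb Z_{\ge0}$.
\end{proposition}

The integral depends only on which poles lie on which side of the contour. It therefore extends analytically to all $v,v'$ in the cut plane with $v'-v\notin\{1,2,\dots\}$. Moving the contour to the right across $v+m$ produces the term $(-u)^mR_m(v)/(v+m-v')$, where
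\begin{equation}\label{Rm}
R_m(v)=\frac{\Phi(v)}{\Phi(v+m)}=e^{-m\mu}\prod_{l=0}^{m-1}\ \prod_j\frac1{x_j+l+v}\ \prod_i\frac1{y_i-l-1-v}.
\end{equation}
For fixed parameters, as $|\eta|\to\infty$, Stirling's formula gives
\begin{equation}\label{stirling}
\Re G(\ii\eta)=O(|\eta|),\qquad \partial_\xi\Re G(\xi+\ii\eta)=(M+N)\log|\eta|+O(1)\quad\text{for }|\xi|\le2|\eta| .
\end{equation}

\begin{theorem}\label{newformula}
Fix $s\in\R$ and put $u=e^{-\sigma s}$. If $\Lambda$ is large enough in terms of $s$, then $\E e^{-u\bar Z}=\det(I+K)_{\mathcal V}$, where
\[
K(v,v')=\frac1{2\pi\ii}\int_{\mathcal W}\frac{\pi}{\sin\pi(v-w)}\,\frac{\Phi_s(v)}{\Phi_s(w)}\,\frac{dw}{w-v'} .
\]
\end{theorem}

\begin{proof}
In this proof the parameters are fixed, and constants may depend on them. By \eqref{basic} we may assume that $N\ge9$ and $c_0(M+N-1)\ge2$.

\step1 We move the $w$ contour. Since $\Re G_s$ vanishes at $\gamma(\eta)+\ii\eta$, \eqref{stirling} shows that $\gamma(\eta)=o(|\eta|)$ and that, for large $|\eta|$,
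\begin{equation}\label{far}
\begin{aligned}
|\Phi_s(\xi+\ii\eta)|&\le\eta^{-2}&&\text{if }-2|\eta|\le\xi\le\gamma(\eta)-c_0,\\
|\Phi_s(\xi+\ii\eta)|^{-1}&\le\eta^{-2}&&\text{if }\gamma(\eta)+c_0\le\xi\le2|\eta| .
\end{aligned}
\end{equation}
The sine factor decays exponentially in the imaginary part of $w$. So near infinity we may replace $C_{b,\pi/4}$ by $\mathcal W$. If $v,v'\in\mathcal V$, then $\mathcal W$ itself separates the poles correctly, because $0<2\epsilon<1/2$ and $\epsilon(0)<\rho$. Hence $K_u=K$ on $\mathcal V\times\mathcal V$.

\step2 We bound the kernel on interpolating contours. Put $g_0(\eta)=-\epsilon(0)-|\eta|$ and $g_1=\gamma-\epsilon$. Fix a smooth $\vartheta:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $T\ge1$ and $\tau\in[0,1]$, let $\mathcal V_{T,\tau}$ be the graph of $g_0+\tau\vartheta(\cdot/T)(g_1-g_0)$. These graphs are uniformly Lipschitz, they cross $\R$ at $-\epsilon(0)$, and they stay a fixed distance to the left of $\mathcal W$.

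Let $v$ and $v'$ lie on two such graphs whose horizontal distance is at most $1/2$. We claim that
\begin{equation}\label{kb}
|K_u(v,v')|\le C(1+|v|)^{-2}.
\end{equation}
Indeed, $|v+m-v'|\ge c$ for all $m\ge1$. Integrate over $\mathcal W$, pushed to the right by at most $1/2$ near the height of $v$ so that it stays a fixed distance from $v+\mathbb Z$. For large $|v|$, the integral is $O(|v|^{-2})$ by \eqref{far}, and the sum of the residues is $O(|v|^{-M-N})$ by \eqref{Rm}. For bounded $v$ the same representation shows that the kernel is bounded.

\step3 We move the $v$ contour. Proposition \ref{start} gives the formula on $\mathcal V_{T,0}=C_{-\epsilon(0),3\pi/4}$. If $\tau'$ is close to $\tau$, the region between $\mathcal V_{T,\tau}$ and $\mathcal V_{T,\tau'}$ is bounded and has horizontal width less than $1/2$. It therefore contains no pair with $v'-v\in\{1,2,\dots\}$. By Cauchy's theorem, applied to one variable at a time, each term of the Fredholm series is the same on the two contours. So the formula holds on $\mathcal V_{T,1}$. Let $T\to\infty$ and use \eqref{kb} and dominated convergence.
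\end{proof}

\subsection{Integer moments}
We also need a moment formula, of the type found by Thiery and Le Doussal \cite{TL}. Put $K_m(v,v')=R_m(v)/(v+m-v')$.

\begin{lemma}\label{moments}
If $k\ge1$ and $\rho>k+1$, then
\[
\frac{\E\bar Z^k}{k!}=\sum_{l=1}^k\frac1{l!}\sum_{\substack{m_1+\dots+m_l=k\\ m_a\ge1}}\ \int_{(\ii\R)^l}\det[K_{m_a}(v_a,v_b)]_{a,b=1}^l\prod_{a=1}^l\frac{dv_a}{2\pi\ii}.
\]
\end{lemma}

\begin{proof}
Suppose first that $N\ge9$. Apply Proposition \ref{start} with $a=0$, $b=k+1/2$ and $u\le1$. Move the $w$ contour onto $C_{b,\pi/4}$, pushing it slightly to the right where needed to keep away from $v+\mathbb Z$. The residues at $v+1,\dots,v+k$ all appear. In the other residues and in the remaining integral, $|u^{w-v}|\le u^{k+1/2}$. By \eqref{Rm} and \eqref{stirling},
\[
K_u(v,v')=\sum_{m=1}^k(-u)^mK_m(v,v')+O\big(u^{k+1/2}(1+|v|)^{-2}\big).
\]
Since $\E\bar Z^{k+1}<\infty$, we may compare coefficients of $u^k$. This gives the formula on $C_{0,3\pi/4}$. The integrands are now rational, and we move the contour to $\ii\R$ as in Step 3 above.

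The argument so far does not use \eqref{crit}. If $N<9$, add rows with parameter $x$ and let $x\to\infty$. On a new row, $e^{\Psi(x)}w_{i,j}\to1$ in every $L^p$, so the left side converges to that of the original model. Each new row multiplies $R_m$ by a factor that tends to $1$ boundedly on $\ii\R$, so the right side converges as well.
\end{proof}

\section{Asymptotic analysis of the Fredholm determinant}\label{S3}

\begin{theorem}\label{weak}
If $\Lambda\to\infty$, then $\mathcal F\Rightarrow\chi$.
\end{theorem}

\begin{proof}
Fix $s$ and put $u=e^{-\sigma s}$. Constants may depend on $s$, but not on the model. We bound the kernel of Theorem \ref{newformula} in the first two steps and pass to the limit in the third.

\step1 Let $v\in\mathcal V$ and $w\in\mathcal W$ have imaginary part $\eta$. We claim that for large $n$,
\begin{equation}\label{dom}
|\Phi_s(v)|+|\Phi_s(w)|^{-1}\le C(1+\sigma|\eta|)^{-2}.
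\end{equation}
For $|\eta|\le A/\sigma$ this follows from \eqref{taylor}. For $|\eta|\ge A/\sigma$, Proposition \ref{level} bounds both terms by $\exp(-c\min(1,|\eta|)S(\eta))$. By \eqref{Sbound} this is at most $e^{-c\sigma|\eta|}$ if $|\eta|\le1$, and at most $e^{-c\sigma}(1+\eta^2)^{-c\Lambda^3}$ if $|\eta|\ge1$. This proves \eqref{dom}.

\step2 Now let $v\in\mathcal V$ and $w\in\mathcal W$ have imaginary parts $\eta$ and $\eta'$. Then $\Re(w-v)=2\epsilon(\eta)+O(|\eta-\eta'|)$, where $2c_0/\sigma\le2\epsilon(\eta)\le1/2$. Hence $w-v$ is at distance at least $c/\sigma$ from $\mathbb Z$, and
\begin{equation}\label{sine}
\Big|\frac{\pi}{\sin\pi(v-w)}\Big|+\frac1{|w-v|}\le C\sigma .
\end{equation}

\step3 Multiply all integration variables by $\sigma$, and parametrize the contours by their imaginary parts. The kernel becomes
\[
\frac1{2\pi\ii}\int_{\sigma\mathcal W}\frac{\pi/\sigma}{\sin(\pi(v-w)/\sigma)}\,\frac{\Phi_s(v/\sigma)}{\Phi_s(w/\sigma)}\,\frac{dw}{w-v'} .
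\]
By \eqref{dom} and \eqref{sine}, the integrand is at most $C(1+|v|)^{-2}(1+|w|)^{-2}$.

By \eqref{taylor}, $G_s(z/\sigma)\to sz-z^3/3$ locally uniformly. The real part of the limit is $\xi(s+\eta^2-\xi^2/3)$. For $|\eta|\ge A$ and $|\xi|\le|\eta|$ it vanishes only at $\xi=0$, and this zero is simple. Hence $\sigma\gamma(\eta/\sigma)\to0$, and by implicit differentiation $\gamma'(\eta/\sigma)\to0$ for almost every $\eta$. So $\sigma\mathcal V$ and $\sigma\mathcal W$ converge, together with their tangents, to the graphs of $-c_0\max(A,|\eta|)$ and $c_0\max(A,|\eta|)$.

By dominated convergence, $\E e^{-u\bar Z}$ converges to the Fredholm determinant of
\[
\frac1{2\pi\ii}\int\frac{\exp(w^3/3-v^3/3+s(v-w))}{(v-w)(w-v')}\,dw
\]
on these graphs. The cubic terms allow us to deform them to rays at angles $\pm3\pi/4$ and $\pm\pi/4$. The determinant on those rays is the standard expression for $F_{\rm GUE}(s)$; see \cite[Section 4.1]{BCD}. Finally, $\E e^{-u\bar Z}=\P(\mathcal F+\mathfrak g/\sigma\le s)$ for an independent standard Gumbel variable $\mathfrak g$, and $\sigma\ge\Lambda\to\infty$.
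\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{iid}}\label{S4}

It is clear that (iii) implies (ii). We prove that (i) implies (iii) in Section \ref{S41}, and that (ii) implies (i) in Sections \ref{S42}--\ref{S44}.

\subsection{Log-concavity}\label{S41}
We recall the geometric RSK correspondence from \cite[Section 3, in particular Corollary 3.3]{OSZ}. It maps the weights of an $M\times N$ rectangle to an array $(e^{u_{i,j}})$ of the same shape, with
\[
u_{m-k+1,N-k+1}=L_k(m)\qquad\text{for }m\le M,\ k\le\min(m,N).
\]
Let $\Sigma_m$ and $\Sigma'_j$ be the sums of $u$ along the diagonals that end at $(m,N)$ and at $(M,j)$, with $\Sigma_0=\Sigma_0'=0$. The density of $(u_{i,j})$ is proportional to
\begin{equation}\label{rsk}
\begin{split}
\exp\Big(&-\sum_my_m(\Sigma_m-\Sigma_{m-1})-\sum_jx_j(\Sigma'_j-\Sigma'_{j-1})\\
&-e^{-u_{1,1}}-\sum_{i\ge2,\,j}e^{u_{i-1,j}-u_{i,j}}-\sum_{i,\,j\ge2}e^{u_{i,j-1}-u_{i,j}}\Big).
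\end{split}
\end{equation}
Moreover, the law of $Z$ is invariant under permutations of the $x_j$ and under permutations of the $y_i$ \cite[Section 2 and Corollary 3.4]{OSZ}.

The density \eqref{rsk} is log-concave. By Pr\'ekopa's theorem, $\log Z=u_{M,N}$ has a log-concave density. Baslingker, Krishnapur and Madiman \cite{BKM} use marginalization in the same way for random matrices and last passage percolation.

\begin{lemma}[{\cite[Proposition 2]{CS}}]\label{CS}
Suppose that log-concave densities $f_n$ on $\R$ converge weakly to a continuous density $f$. Then $f$ is log-concave. If $f(s)\le Ce^{-q_0|s|}$, then $\sup_se^{q|s|}|f_n(s)-f(s)|\to0$ for every $q<q_0$.
\end{lemma}

Both tails of $\chi$ decay faster than any exponential. So Theorem \ref{weak} and Lemma \ref{CS} show that (i) implies (iii).

\subsection{Consequences of (ii)}\label{S42}
Let $\phi(t)=\log\E e^{t\chi}$. As $s\to\infty$ we have $1-F_{\rm GUE}(s)\sim e^{-4s^{3/2}/3}/(16\pi s^{3/2})$ \cite{BBD}. Laplace's method gives
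\begin{equation}\label{phi}
\phi(t)=t^3/12-\tfrac32\log t+O(1),\qquad t\to\infty .
\end{equation}

\begin{lemma}\label{rigid}
Assume {\rm(ii)}. Let $\lambda_n>0$ and $\nu_n\in\R$, and put $\varphi_n(L)=\log\E Z^{L\lambda_n}-L\lambda_n\nu_n$. Suppose that, for some $0<L_1<L_2$, the sequence $\varphi_n(L_1)$ is bounded below and $\varphi_n(L_2)$ is bounded above. Then there are $\bar c\ge0$ and $\beta\in\R$ such that, along a subsequence,
\[
\varphi_n(L)\to\phi(\bar cL)+\beta L\qquad\text{for all }L>0 .
\]
\end{lemma}

\begin{proof}
Write $\varphi_n(L)=\phi_n(c_n\lambda_nL)+\beta_nL$, where $\phi_n$ is the logarithmic moment generating function of $(\log Z-b_n)/c_n$. By Lemma \ref{CS}, $\phi_n\to\phi$ locally uniformly. The functions $\varphi_n$ are convex and vanish at $0$, so they are uniformly bounded on $[0,L_1]$. Thus the nondecreasing function $\phi_n(2t)-2\phi_n(t)$ is bounded at $t=c_n\lambda_nL_1/2$. Since $\phi(2t)-2\phi(t)\to\infty$, the sequence $c_n\lambda_n$ is bounded. Then $\beta_n$ is bounded too, and we pass to a subsequence along which both converge.
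\end{proof}

Suppose now that (ii) holds and (i) fails. Along a subsequence, either $\rho$ and $\sigma\rho$ are bounded, or $\rho\to\infty$ and $\sigma$ is bounded. We derive a contradiction in each case.

\subsection{The case of bounded $\rho$ and $\sigma\rho$}\label{S43}
After transposing the array and permuting the rows, we may assume that $\rho=x_1$. We will show that the first row makes the term $-\frac32\log t$ in \eqref{phi} impossible. Put $y_*=\min y_i$ and
\[
B(z)=\sum_i\log\Gamma(y_i-z)-\sum_{j\ge2}\log\Gamma(x_j+z).
\]
The next lemma holds for any positive $x_j$ and $y_i$. Its proof starts from an identity of Rains \cite{Rains} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, which was carried over to polymers by Landon and Sosoe \cite{LS}.

\begin{lemma}\label{two}
Let $\lambda>0$, $p=\max(1,\lambda)$ and $\lambda-y_*<\xi<\xi'<\min_{j\ge2}x_j$. Let $Z_\xi$ be the partition function with $x_1$ replaced by $\xi$, and put $U(\xi)=e^{B(\lambda-\xi)-B(-\xi)}$. Then
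\[
U(\xi)^{1/p}-U(\xi')^{1/p}\le(\E Z_\xi^\lambda)^{1/p}\le U(\xi)^{1/p}.
\]
\end{lemma}

\begin{proof}
Add a column $0$ with $w_{0,1}=1$ and $w_{0,j}\sim\IG(x_j-\xi+\lambda)$ for $j\ge2$. Let $Z^\circ(i,j)$ be the partition function from $(0,1)$ to $(i,j)$, and put $Z^\circ=Z^\circ(M,N)$.

Under the law $\P'$ in which $w_{0,j}\sim\IG(x_j-\xi)$ instead, the model is stationary. This means that the ratios $Z^\circ(i,N)/Z^\circ(i-1,N)$ are independent with laws $\IG(y_i+\xi)$. It follows by induction over the sites from \cite[Lemma 3.2]{Sep}: if $X\sim\IG(\theta_1)$, $Y\sim\IG(\theta_2)$ and $w\sim\IG(\theta_1+\theta_2)$ are independent, then $(w(1+X/Y),w(1+Y/X))$ has the law of $(X,Y)$. Also,
\[
\frac{d\P}{d\P'}=Z^\circ(0,N)^{-\lambda}\prod_{j\ge2}\frac{\Gamma(x_j-\xi)}{\Gamma(x_j-\xi+\lambda)} .
\]
The $\lambda$-th moment of $\IG(\theta)$ is $\Gamma(\theta-\lambda)/\Gamma(\theta)$, so $\E(Z^\circ)^\lambda=U(\xi)$.

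Split $Z^\circ=Z_\xi+Z^\uparrow$ according to the first step of the path. The upper bound follows at once. The term $Z^\uparrow$ does not involve the first row, and replacing $\xi$ by $\xi'$ makes the weights of column $0$ stochastically larger. Hence $\E(Z^\uparrow)^\lambda\le U(\xi')$. The lower bound now follows from Minkowski's inequality if $\lambda\ge1$, and from subadditivity of $t\mapsto t^\lambda$ if $\lambda<1$.
\end{proof}

\step1 We rescale $B$. Put $\nu_n=B'(0)$ and
\[
g_n(z)=B(\rho z)-B(0)-\rho\nu_nz,\qquad \varphi_n(L)=\log\E Z^{L\rho}-L\rho\nu_n .
\]
Then $g_n(0)=g_n'(0)=0$. By \eqref{crit}, $g_n''(0)=\rho^2\Psi'(\rho)\in[1,1+\rho]$. Moreover
\begin{equation}\label{g3}
g_n'''(z)=2\sum_{i,\,l\ge0}\Big(\frac{y_i+l}{\rho}-z\Big)^{-3}+2\sum_{j\ge2,\,l\ge0}\Big(\frac{x_j+l}{\rho}+z\Big)^{-3},
\end{equation}
so $g_n'''(0)\le2(\sigma\rho)^3\le C$. Pass to a subsequence along which $y_*/\rho\to\bar y\in[1,\infty]$. By \eqref{g3} and Montel's theorem, we may also assume that $g_n$ converges with all its derivatives to a function $g$ on $(-1,\bar y)$. We have $g''\ge1$ on $[0,\bar y)$. If $\bar y<\infty$, then $g'''(z)\ge2(\bar y-z)^{-3}$, so $g(z)\to\infty$ as $z\uparrow\bar y$. If $\bar y=\infty$, then the first sum in \eqref{g3} contributes nothing to $g''''$, so $g''''\le0$.

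\step2 We bound $\varphi_n$ on both sides. Let $0<\zeta<1$ and $L-\zeta<\bar y$. Then $Z_{\zeta\rho}$ stochastically dominates $Z$. Also $g_n'''(z)\le C(1+z)^{-3}$ on $(-1,0]$, which bounds $-g_n(-\zeta)$. So Lemma \ref{two} gives
\begin{equation}\label{up}
\limsup_n\varphi_n(L)\le g(L-\zeta)+C\log\frac1{1-\zeta}.
\end{equation}

For the lower bound, let $0<\delta<1/4$ and let $J$ be the set of $j\ge2$ with $x_j\le2\rho$. Then $|J|\le8(\sigma\rho)^3\le C$. Increase $x_j$ by $2\delta\rho$ for each $j\in J$. This makes $Z$ stochastically smaller. Let $\tilde g_n$ be the analogue of $g_n$ for the new parameters, with the same $\nu_n$. For $z\ge0$,
\[
0\le g_n(z)-\tilde g_n(z)=\sum_{j\in J}\int_0^{2\delta}\rho\big[\Psi(x_j+\rho t+\rho z)-\Psi(x_j+\rho t)\big]dt\le C\delta\log(2+z),
\]
with $C$ independent of $\delta$. Also $|\tilde g_n|\le C_\delta$ on $[-1-\delta,0]$, because $\tilde g_n'(0)$ and $\tilde g_n''(0)$ are bounded and $\tilde g_n'''\le C_\delta$ on that interval. We fix $\delta$ so small that
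\[
\big|\tilde g_n(L-\zeta)-\tilde g_n(-\zeta)-g_n(L-\zeta)\big|\le e_L:=C+\tfrac12\log L
\]
for $\zeta\in\{1,1+\delta\}$ and $3/2\le L<1+\bar y$.

Apply Lemma \ref{two} to the new parameters, with $\lambda=L\rho$, $\xi=\rho$ and $\xi'=(1+\delta)\rho$. Here $p\le CL$, and $p\log(1-e^{-\Delta/p})$ is decreasing in $p$ for $\Delta>0$. Hence
\begin{equation}\label{low}
\liminf_n\varphi_n(L)\ge g(L-1)-e_L+CL\log\big(1-e^{-\Delta_L/(CL)}\big),
\end{equation}
provided that $\Delta_L:=g(L-1)-g(L-1-\delta)-2e_L>0$.

\step3 We compare these bounds with \eqref{phi}. By Step 1, $\Delta_{L_1}>0$ for some $L_1\in[3/2,1+\bar y)$, whether or not $\bar y$ is finite. Take any $L_2\in(L_1,1+\bar y)$. By \eqref{up} and \eqref{low}, Lemma \ref{rigid} applies with $\lambda_n=\rho$. Along a subsequence, therefore, $\varphi_n(L)\to\varphi(L)=\phi(\bar cL)+\beta L<\infty$ for all $L$. Since $\E Z^\lambda=\infty$ for $\lambda\ge x_1+y_*$, this forces $\bar y=\infty$.

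For large $L$ we have $\Delta_L\ge\delta L/2$, so \eqref{up} and \eqref{low} give
\[
g(L-1)-CL\le\varphi(L)\le g(L-\tfrac12)+C .
\]
As $g''\ge1$, it follows that $\bar c>0$ and $g(L)\sim\bar c^3L^3/12$. By convexity $g'(L)\asymp L^2$. So $\Delta_L\ge cL^2$, and the last term in \eqref{low} tends to $0$. Define
\[
f(L)=g(L-1)-\bar c^3L^3/12-\beta L .
\]
Use \eqref{phi}, together with \eqref{low} and with \eqref{up} at $\zeta=1-L^{-2}$. For large $L$ we obtain
\begin{equation}\label{fb}
-C\log L\le f(L)\le-\log L+C .
\end{equation}

On the other hand, $f''''\le0$ and $f(L)=o(L)$. So $f'''$ decreases to $0$, hence $f''$ increases to $0$, and hence $f'$ decreases to $0$. Each of these limits is $0$ because $f(L)=o(L)$. Thus $f$ is nondecreasing, which contradicts \eqref{fb}.

\subsection{The case $\rho\to\infty$ with $\sigma$ bounded}\label{S44}
We may assume that $\sigma\to\sigma_0\in[0,\infty)$. Here $\sum x_j^{-2}+\sum y_i^{-2}\sim2\sigma^3$, and Lemma \ref{moments} applies to every fixed $k$. By \eqref{Rm}, $R_m(\ii\eta)=e^{-G(m)}\E e^{\ii\eta\Xi_m}$, where
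\[
\Xi_m=\sum_{l=0}^{m-1}\Big(\sum_i\frac{\mathsf e_{i,l}}{y_i-l-1}-\sum_j\frac{\mathsf e'_{j,l}}{x_j+l}\Big)
\]
and the $\mathsf e,\mathsf e'$ are independent standard exponential variables. By \eqref{taylor}, $G(m)\sim-\sigma^3m^3/3$. So for fixed $m$ and large $n$,
\begin{equation}\label{Rb}
|R_m(\ii\eta)|\le C\prod_{x\in\{x_j\}\sqcup\{y_i\}}\Big(1+\frac{\eta^2}{4x^2}\Big)^{-m/2}\le C\Big(1+\frac{\sigma^3\eta^2}{4}\Big)^{-m/2}.
\end{equation}

\smallskip\noindent{\bf Case 1: $\sigma_0>0$.} By \eqref{taylor}, $R_m(v)\to\exp(\sigma_0^3((v+m)^3-v^3)/3)$. Each $x^{-2}$ tends to $0$. So we can split the product in \eqref{Rb} into two parts, each with $\sum x^{-2}\ge\sigma^3/2$, and this gives $|R_m(\ii\eta)|\le C/(1+\eta^2)$. By dominated convergence in Lemma \ref{moments}, $\E\bar Z^k$ has a limit $\mathfrak m_k$.

In the limiting integrals, shift $v_a$ to $-m_a/2+\ii\eta_a$. No pole is crossed, and we get
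\[
\frac{\mathfrak m_k}{k!}=\sum_{l=1}^k\frac1{l!}\sum_{m_1+\dots+m_l=k}\int_{\R^l}\det\Big[\frac1{\frac{m_a+m_b}2+\ii(\eta_a-\eta_b)}\Big]\prod_{a=1}^le^{\sigma_0^3(m_a^3/12-m_a\eta_a^2)}\frac{d\eta_a}{2\pi}.
\]
This is the moment formula for the KPZ equation, and we estimate it as in \cite{CG}. The matrix is positive semidefinite with diagonal entries at most $1$, so its determinant lies in $[0,1]$. We keep the term $l=1$ for a lower bound, and use $\sum m_a^3\le k^3$ for an upper bound. This gives
\[
\log\mathfrak m_k=\sigma_0^3k^3/12+k\log k+O(k).
\]
However, Lemma \ref{rigid} with $\lambda_n=1$ and $\nu_n=\mu$, together with \eqref{phi}, gives $\log\mathfrak m_k=\bar c^3k^3/12+O(k)$. This is a contradiction.

\smallskip\noindent{\bf Case 2: $\sigma_0=0$.} We show that $\log Z$ is asymptotically Gaussian. Put $D=\sigma^{-3/2}\to\infty$, and note that $e^{-G(m)}\to1$. Expanding the determinants in Lemma \ref{moments} into cycles shows that the $k$-th cumulant of $\bar Z$ is
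\begin{equation}\label{cum}
k!\sum_{l=1}^k\frac{(-1)^{l-1}}l\sum_{m_1+\dots+m_l=k}\tr(K_{m_1}\cdots K_{m_l}),
\end{equation}
where $\tr$ denotes the cyclic integral over $(\ii\R)^l$. The operator $K_m$ is convolution with $1/(m+\ii\eta)$, which has norm at most $1$, followed by multiplication by $R_m$. By \eqref{Rb}, $K_m$ has operator norm $O(1)$ and Hilbert--Schmidt norm $O(D^{1/2})$, and $\tr K_m=O(D)$ for $m\ge2$. So every cumulant of order $k\ge2$ is $O(D)$.

Next we bound the mean and the variance from below. The density $p_m$ of $\Xi_m$ is log-concave, with standard deviation $\asymp1/D$. Its mean is $O(D^{-2})$, by \eqref{crit} and $\Psi'(x)=1/x+O(x^{-2})$. A log-concave density of variance $1$ is bounded above and below by absolute positive constants on a fixed neighborhood of its mean. Hence $p_m(0)\asymp D$. By Fourier inversion,
\[
\tr K_m=\frac{e^{-G(m)}}{m}\,p_m(0),\qquad
\tr K_1^2=\frac{e^{-2G(1)}}2\int_\R e^{-|t|}p_1(t)p_1(-t)\,dt\le\frac{e^{-2G(1)}}2\,(p_1*p_1)(0).
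\]
We can couple $\Xi_2$ with the sum of two independent copies of $\Xi_1$ so that the difference is $O(D^{-2})$ in $L^1$. The two characteristic functions then differ by $O(|\eta|D^{-2})$. By \eqref{Rb} and dominated convergence in the variable $\eta/D$, we get $p_2(0)-(p_1*p_1)(0)=o(D)$. Therefore
\[
\E\bar Z=\tr K_1\asymp D,\qquad \Var\bar Z=2\tr K_2-\tr K_1^2\ge\big(\tfrac12+o(1)\big)p_2(0)\ge cD .
\]

It follows that $\bar Z/\E\bar Z=1+\varepsilon_nX_n$, where $\varepsilon_n\to0$ and $X_n$ converges in distribution to a standard Gaussian. So $\varepsilon_n^{-1}\log(\bar Z/\E\bar Z)$ has the same Gaussian limit. By convergence of types, this contradicts (ii). The proof of Theorem \ref{main} is complete. \qed

\subsection{Proof of Corollary \ref{iid}}
Let $M\ge N$, and write $x$ and $y=\theta-x$ for the common values of the $x_j$ and the $y_i$. Then $N\Psi'(x)=M\Psi'(y)$, so $\rho=x\le y$ and $y\asymp\theta$. We have $\Psi'(t)\asymp(1+t)/t^2$ and $-\Psi''(t)\asymp\Psi'(t)/t$ on $(0,\infty)$. Thus $\sigma^3\asymp N(1+x)/x^3$ and $\Lambda^3\asymp N/\max(1,x)^2$.

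If $x\ge1$, then $x\asymp N\theta/M$. If $x<1$, then $N\theta/M\le C$: this is clear for $\theta\le2$, and for $\theta>2$ it follows from $N\Psi'(1)\le M\Psi'(y)\le CM/\theta$. In all cases
\[
\Lambda^3\asymp\min\Big(N,\frac{M^2}{N\theta^2}\Big),
\]
and the corollary follows from Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{airy}}\label{S5}

We use the resampling method of Corwin and Hammond \cite{CH}, which was adapted to the i.i.d.\ log-gamma polymer in \cite{BCD2,DW}. Our random walks are inhomogeneous, and the repulsion exerted by a single site may be arbitrarily weak. For this reason we control a lower curve through an exponential integral rather than through its maximum.

Throughout this section $\Lambda\to\infty$. By \eqref{basic}, the mesh of the grid $(t_m)$ is at most $\Lambda^{-2}$, and $\min(m,N)\to\infty$ uniformly over $t_m$ in compact sets. So each $\ell_k$ is eventually defined on any given compact interval. Endpoints of intervals and other specified times are rounded to the grid. All Brownian motions have variance $2$ per unit time.

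\subsection{One-point limits and the Gibbs property}

\begin{lemma}\label{onept}
If $t_m\to t$, then $\ell_1(t_m)\Rightarrow\chi-t^2$.
\end{lemma}

\begin{proof}
Define $G_{(m)}$ like $G$, using the first $m$ columns and $\mu_m$. Then $G_{(m)}'(0)=0$ and $G_{(m)}''(0)=-2\sigma^2t_m$. The columns between $m$ and $M$ change $\sigma^3$ by at most $2\sigma^2|t_m|/\rho=o(\sigma^3)$. So $G_{(m)}'''(z)\sim-2\sigma^3$ uniformly for $z=O(1/\sigma)$. The critical point of the model with $m$ columns is therefore $z_c+z_m$, where $z_m=-(t+o(1))/\sigma$. The centering of that model is $\mu_m-G_{(m)}'(z_m)=\mu_m-\sigma t^2+o(\sigma)$, its scale is $(1+o(1))\sigma$, and its value of $\Lambda$ tends to infinity. Now apply Theorem \ref{weak}.
\end{proof}

A \emph{free bridge} is a bridge of the random walk whose step over $[t_{m-1},t_m]$ has the law of $(\log w+\Psi(y_m))/\sigma$ with $w\sim\IG(y_m)$. This step is log-concave, with mean $0$ and variance $2(t_m-t_{m-1})$. For an interval $I$, define
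\[
\mathcal E_I(f,g)=\sum_{m:\,[t_{m-1},t_m]\subset I}e^{-\Psi(y_m)}e^{\sigma(g(t_m)-f(t_{m-1}))},\qquad
\mathfrak h_I(g)=\sigma^{-1}\log\mathcal E_I(0,g).
\]
Then
\begin{equation}\label{height}
e^{\sigma(\mathfrak h_I(g)-\sup_If)}\le\mathcal E_I(f,g)\le e^{\sigma(\mathfrak h_I(g)-\inf_If)} .
\end{equation}
For $y\ge\rho$ we have $|\Psi(y)+\log\Psi'(y)|\le C(1+1/\rho)=o(\sigma)$. So, uniformly in $m$,
\begin{equation}\label{omega}
e^{-\Psi(y_m)}=(t_m-t_{m-1})\,e^{o(\sigma)} .
\end{equation}

Apply \eqref{rsk} to a rectangle that extends beyond $I$. For $m$ away from the ends of the rectangle, the terms involving the curves are $y_m(L_k(m)-L_k(m-1))$, $e^{L_k(m-1)-L_k(m)}$ and $e^{L_{k+1}(m)-L_k(m-1)}$. This gives the \emph{Gibbs property}. Given everything except the values of $\ell_{k_1},\dots,\ell_{k_2}$ in the interior of $I$, these curves are independent free bridges on $I$, reweighted by
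\begin{equation}\label{weight}
\exp\Big(-\sum_{k=k_1-1}^{k_2}\mathcal E_I(\ell_k,\ell_{k+1})\Big),\qquad \ell_0=+\infty .
\end{equation}
We call $\ell_{k_1-1}$ the ceiling and $\ell_{k_2+1}$ the floor. The \emph{normalizing constant} is the expectation of \eqref{weight} under the free bridges.

Up to linear terms, the negative logarithm of this conditional density is a sum of convex functions of differences of two variables. The density is therefore log-supermodular, jointly in the curves and the boundary data. By the Holley--Preston inequality \cite{Pre}, the conditional law is stochastically increasing in the endpoints, the floor and the ceiling. We refer to this as \emph{monotonicity}. It remains true if some terms of \eqref{weight} are deleted.

\begin{lemma}\label{limit}
Let the intervals $I_n$ converge to a nondegenerate compact interval $I$.
\begin{enumerate}
\item[(a)] Free bridges on $I_n$ with convergent endpoints converge in distribution, in the uniform topology, to Brownian bridges.
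\item[(b)] Let $f_n\to f$ and $g_n\to g$ uniformly, with $f,g$ continuous. Then $\mathcal E_{I_n}(f_n,g_n)\to0$ if $f>g$ on $I$, and $\mathcal E_{I_n}(f_n,g_n)\to\infty$ if $f<g$ at some point of $I$.
\item[(c)] Suppose that the endpoints converge, and that the floor and the ceiling are infinite or converge uniformly to continuous functions. Suppose also that the limiting data are strictly ordered and leave room for non-intersecting paths. Then the reweighted bridges converge to Brownian bridges conditioned to avoid each other, the floor and the ceiling. The normalizing constants have a positive limit.
\end{enumerate}
\end{lemma}

\begin{proof}
A centered log-concave variable $X$ satisfies $\E X^4\le C(\E X^2)^2$. So the walk satisfies Lindeberg's condition and converges to Brownian motion. Its increments over intervals have log-concave densities, which converge uniformly to Gaussian densities by Lemma \ref{CS}. On the first two thirds of $I_n$, the density of the bridge with respect to the walk is a ratio of two such densities. The same holds on the last two thirds after time reversal. This gives tightness and convergence of finite-dimensional distributions, proving (a).

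Part (b) follows from \eqref{omega}. Part (c) follows from (a) and (b), since Brownian bridges almost surely do not touch without crossing.
\end{proof}

By passing to subsequences, we may use Lemma \ref{limit} uniformly over intervals and endpoints that range in compact sets.

\subsection{Tightness}

\begin{proposition}\label{tight}
The following hold for every $k\ge0$.
\begin{enumerate}
\item[$(\mathrm T_k)$] The curves $\ell_1,\dots,\ell_k$ are tight in $C(\R)$, and every subsequential limit is strictly ordered.
\item[$(\mathrm H_k)$] For every compact interval $I$, $\mathfrak h_I(\ell_{k+1})$ is bounded above in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
Step 1 treats $k=0$. In Steps 2--6 we assume $(\mathrm T_{k-1})$ and $(\mathrm H_{k-1})$. We then bound $\ell_k$ from below, prove $(\mathrm H_k)$, bound $\ell_k$ from above at two times, and finally compare the top $k$ curves with free bridges.

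\step1 We show that $\sup_{[-T,T]}\ell_1$ is bounded above in probability. By \eqref{omega}, this gives $(\mathrm H_0)$. Let $\tau$ be the first grid point in $[-T,T]$ with $\ell_1(\tau)\ge K$. On the event that $\tau$ exists and $\ell_1(3T)\ge-K/8$, resample $\ell_1$ on $[\tau,3T]$. Remove the floor and lower the endpoints to $K$ and $-K/8$. The limiting Brownian bridge has mean at least $K/8$ at time $2T$. By monotonicity and Lemma \ref{onept},
\[
\limsup_n\P\Big(\sup_{[-T,T]}\ell_1\ge K\Big)\le\P(\chi-9T^2\le-K/8)+3\,\P(\chi-4T^2\ge K/8).
\]
The right side tends to $0$ as $K\to\infty$.

\step2 We show that $\ell_k(t)$ is bounded below in probability, uniformly for $t$ in compact sets. For $k=1$ this is Lemma \ref{onept}, so let $k\ge2$. We first claim that
\begin{equation}\label{high}
\lim_{T\to\infty}\limsup_n\P\Big(\max_{[T,2T]}\ell_k<-5T^2\Big)=0 .
\end{equation}
By Lemma \ref{onept} and $(\mathrm T_{k-1})$, with probability close to $1$ for large $T$ we have $\ell_j(t)\le-t^2+T$ for all $j<k$ and $t\in\{T,2T\}$. Suppose that this holds together with the event in \eqref{high}, and resample $\ell_1,\dots,\ell_{k-1}$ on $[T,2T]$. Raise the floor to $-5T^2$, and raise the endpoints of $\ell_j$ to $-t^2+T+(k-j)\sqrt T$.

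By Brownian scaling, the limiting bridges avoid each other and the floor with a probability that is bounded below uniformly in large $T$. The top bridge has mean $-\frac52T^2+O(T)$ at time $3T/2$. So the conditional probability that $\ell_1(3T/2)>-\frac{19}8T^2$ is small for large $T$. But $\ell_1(3T/2)\Rightarrow\chi-\frac94T^2$, so this event has unconditional probability close to $1$. This proves \eqref{high}. The same argument applies on $[-2T,-T]$.

Let $\tau_-$ be the first grid point in $[-2T,-T]$, and $\tau_+$ the last in $[T,2T]$, at which $\ell_k\ge-5T^2$. For large $T$ both exist with probability close to $1$. Choose $K\ge5T^2$ so that $\ell_{k-1}\ge-K$ on $[-2T,2T]$ with probability close to $1$. The event that $\tau_\pm$ take given values does not involve $\ell_k$ between them, so we may resample $\ell_k$ on $[\tau_-,\tau_+]$. Remove the floor, lower the ceiling to $-K$, and lower the endpoints to $-K-1$. By Lemma \ref{limit}(c), the minimum of the resulting curve is tight. The claim of this step follows by monotonicity.

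\step3 We prove $(\mathrm H_k)$ for $I=[-T,T]$. By Step 2 and $(\mathrm T_{k-1})$, there is $K'$ such that, with probability close to $1$, $\ell_j(\pm2T)\ge-K'$ for all $j\le k$. Suppose that this holds and that $\mathfrak h_I(\ell_{k+1})\ge K$. Resample the top $k$ curves on $[-2T,2T]$. Lower the endpoints of $\ell_j$ to $-K'-j$. Lower the floor to a function $g$ that has $\mathfrak h_I(g)=K$ and equals $-\infty$ at all grid points that do not enter $\mathcal E_I$.

The normalizing constant is bounded below uniformly in $g$. Indeed, with positive probability the limiting bridges are strictly ordered and $\ell_k>K+1$ on $I$, and then the weight tends to $1$ by \eqref{height} and Lemma \ref{limit}. Now consider the event $\{\sup_I\ell_1\le K-2\}$. If $\sup_I\ell_k\le K-1$, the weight is at most $\exp(-e^\sigma)$ by \eqref{height}. Otherwise, somewhere in $I$ a curve lies at least $1/k$ above its predecessor, and the weight tends to $0$ by Lemma \ref{limit}. So this event has conditional probability tending to $0$, uniformly in $g$. By monotonicity,
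\[
\limsup_n\P\Big(\mathfrak h_I(\ell_{k+1})\ge K,\ \min_{j\le k}\ell_j(\pm2T)\ge-K'\Big)\le\limsup_n\P\Big(\sup_I\ell_1>K-2\Big).
\]
Now $(\mathrm H_k)$ follows from Step 1.

\step4 Fix $T$ and $\varepsilon>0$. By $(\mathrm H_{k-1})$, for some $K$ we have $\mathfrak h_{[-4T,4T]}(\ell_k)\le K-1$ with probability at least $1-\varepsilon$ for large $n$. On this event, \eqref{omega} shows that the grid intervals in $[-4T,4T]$ with $\ell_k(t_m)>K$ have total length at most $e^{-\sigma+o(\sigma)}$. By averaging, there are deterministic grid points $s_-\in[-4T,-3T]$ and $s_+\in[3T,4T]$, depending on $n$, with $\P(\ell_k(s_\pm)>K)\le2\varepsilon$.

Put $I'=[s_-,s_+]$. By Steps 2 and 3 and $(\mathrm T_{k-1})$, we can increase $K$ so that the event
\[
\mathcal G=\big\{|\ell_j(s_\pm)|\le K\text{ for all }j\le k,\quad \mathfrak h_{I'}(\ell_{k+1})\le K\big\}
\]
has probability at least $1-5\varepsilon$ for large $n$.

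\step5 Fix boundary data in $\mathcal G$, and let $\P'$ be the conditional law of the top $k$ curves on $I'$. Let $I=[-T,T]$, and let $\Q$ be defined like $\P'$, but with the terms $\mathcal E_I$ deleted from \eqref{weight}. Then
\begin{equation}\label{RN}
\frac{d\P'}{d\Q}=\frac{\mathsf w}{\Q[\mathsf w]},\qquad \mathsf w=\exp\Big(-\sum_{j=1}^k\mathcal E_I(\ell_j,\ell_{j+1})\Big).
\end{equation}
Under $\Q$, given their values at $\pm T$, the curves are independent free bridges on $I$. We claim that the following hold uniformly in the boundary data and in large $n$.
\begin{enumerate}
\item[(a)] The values $\ell_j(\pm T)$, $j\le k$, are tight under $\Q$.
\item[(b)] For every $j\le k$ and $H\in\R$, we have $\Q\big(\min_\pm\ell_j(\pm T)\ge H\,\big|\,\ell_{j+1},\dots,\ell_k\big)\ge c(H)>0$.
\item[(c)] $\Q[\mathsf w]\ge c>0$.
\end{enumerate}

For the upper bound in (a), raise the endpoints of each $\ell_j$ to $K+2+k-j$. With positive probability the limiting bridges are strictly ordered and stay above $K+1$. So the normalizing constant is bounded below, and the law is at most a constant times that of free bridges.

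For (b) and the lower bound in (a), resample the top $j$ curves. Remove their floor, and lower the endpoints of each $\ell_i$ to $-K-i$. The normalizing constant is again bounded below, and it is at most $1$. With positive probability the limiting bridges are strictly ordered and the $j$-th is above $H$ at $\pm T$. Monotonicity gives both claims.

For (c), put $H_k=K+1$. We choose constants $H_j<H_j'$ with $H_{j-1}=H_j'+1$, in the order $j=k,\dots,1$, so that the events
\[
\mathcal B_j=\{\ell_i(\pm T)\in[H_i,H_i']\text{ for }j\le i\le k\}
\]
have $\Q$-probability bounded below. Suppose that this has been done for $\mathcal B_{j+1}$, where $\mathcal B_{k+1}$ is the whole space. By (b), $\mathcal B_{j+1}\cap\{\min_\pm\ell_j(\pm T)\ge H_j\}$ has probability bounded below. By (a), a large enough $H_j'$ removes at most half of this probability. On $\mathcal B_1$, the free bridges on $I$ stay $1/2$ apart and above $K+1/2$ with probability bounded below. In that case $\mathsf w\to1$, by \eqref{height} and \eqref{omega}. This proves (c).

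\step6 By \eqref{RN} and (c), on $\mathcal G$ we have $\P'\le C\mathsf w\,\Q\le C\Q$. By (a) and Lemma \ref{limit}(a), the curves are tight in $C(I)$ under $\Q$, and their subsequential limits are mixtures of independent Brownian bridges. By Lemma \ref{limit}(b), $\mathsf w$ tends to $0$ wherever the limiting curves are not weakly ordered. Weakly ordered Brownian bridges are almost surely strictly ordered in the interior of $I$. Since $\varepsilon$ and $T$ are arbitrary, $(\mathrm T_k)$ follows.
\end{proof}

\subsection{Identification of the limit}
We use the main theorem of Aggarwal and Huang, stated here for variance $2$. The Brownian Gibbs property means that, on any compact interval and given everything else, any finite set of consecutive curves consists of independent Brownian bridges conditioned to avoid each other and the neighboring curves.

\begin{proposition}[\cite{AH}]\label{AHthm}
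Let $(\mathcal L_k)_{k\ge1}$ be a strictly ordered line ensemble on $\R$ with the Brownian Gibbs property. Suppose that for every $\varepsilon>0$ there is $K$ such that
\[
\P\big(|\mathcal L_1(t)+t^2|\le\varepsilon t^2+K\big)\ge1-\varepsilon\qquad\text{for all }t\in\R .
\]
Then $(\mathcal L_k(t))$ has the law of $(\mathcal A_k(t)-t^2+Xt+Y)$, for a pair of random variables $(X,Y)$ independent of $\mathcal A$.
\end{proposition}

By Proposition \ref{tight}, the ensembles $(\ell_k)$ are tight. Let $\mathcal L$ be a subsequential limit, which is strictly ordered. By Skorokhod's representation we may assume that the convergence is almost sure. Then Lemma \ref{limit}(c) applies almost surely to the boundary data on any fixed interval. So the conditional laws in the Gibbs property converge, and by bounded convergence $\mathcal L$ has the Brownian Gibbs property.

By Lemma \ref{onept}, $\mathcal L_1(t)+t^2$ has the law of $\chi$ for every $t$, so Proposition \ref{AHthm} applies. Since $\mathcal A_1(t)$ also has the law of $\chi$, letting $t\to\infty$ shows that $X=0$. Then $\chi+Y$ has the law of $\chi$, with $Y$ independent of $\chi$. So the characteristic function of $Y$ equals $1$ near the origin, and $Y=0$. This proves Theorem \ref{airy}. \qed

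\appendix
\section{Proof of Proposition \ref{level}}\label{SA}

Write $z=\xi+\ii\eta$ and $h=\eta^2-\xi^2$. For an analytic function $f$, put
\[
Q[f]=h\,\partial_\xi\Re f+2\xi\,\Re f .
\]
The quadratic terms in \eqref{prod} can be large and of either sign, but $Q[z^2]=0$. This allows us to estimate $Q[G]$ term by term. On the diagonals $|\xi|=|\eta|$, the resulting inequality gives the sign of $\Re G$ that was found for i.i.d.\ weights in \cite[Appendix A]{BCD}.

\step1 We show that
\begin{equation}\label{QE}
Q[E]\ge c\,\frac{\eta^4}{1+\eta^2}\qquad\text{for }|\xi|\le|\eta|,\ \eta\ne0 .
\end{equation}
Put $D_0=1-2\xi+2\xi^2$ and $D=|1-z|^2=D_0+h$. Since $\Re E=\frac12\log D+\xi-h/2$, we have
\[
Q[E]=h-\frac{h(1-\xi)}D+\xi\log D+2\xi^2 .
\]
Regard this as a function of $\xi$ and $h\ge0$. At $h=0$ it equals $\xi(\log D_0+2\xi)$. This is positive for $\xi\neq0$, because $\log D_0+2\xi$ vanishes at $0$ and has derivative $4\xi^2/D_0$. Moreover,
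\[
D^2\,\partial_hQ[E]=2\xi^2D_0+h(2-3\xi+4\xi^2)+h^2>0\qquad\text{for }h>0 .
\]
So $Q[E]>0$ throughout the region. In this region $Q[E]=\eta^4+\xi^4/3+O(|z|^5)$ as $z\to0$, and $Q[E]=|z|^2+O(|z|\log|z|)$ as $z\to\infty$. Now \eqref{QE} follows by compactness.

\step2 We find the level curve. For real $r\ne0$ we have $Q[\sgn(r)E(\cdot/r)](z)=|r|\,Q[E](z/r)$. By \eqref{prod} and \eqref{QE}, $Q[G]\ge c\eta^2S(\eta)$ for $|\xi|\le\eta$. The linear term contributes $Q[\sigma sz]=\sigma s|z|^2$. By \eqref{Sbound}, $S(\eta)\ge\sigma A^2/2$ when $\Lambda\ge A$ and $\eta\ge A/\sigma$. So if $A$ is large in terms of $s$, then $\sigma|s|\le S(\eta)$ and
\begin{equation}\label{QG}
Q[G_s]\ge c\,\eta^2S(\eta)\qquad\text{for }|\xi|\le\eta,
\end{equation}
with a smaller absolute constant $c$.

Let $H=\Re G_s$. At $\xi=\pm\eta$ we have $Q[G_s]=2\xi H$, so $H$ has the sign of $\xi$ there. For $|\xi|<\eta$ we have $\partial_\xi(H/h)=Q[G_s]/h^2>0$. So $H$ has a unique zero $z_0=\gamma(\eta)+\ii\eta$ on this segment. With $h$ now evaluated at $z_0$, \eqref{QG} gives
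\begin{equation}\label{P}
P:=\partial_\xi H(z_0)\ge c\,\eta^2S(\eta)/h\ge c\,S(\eta).
\end{equation}
By the implicit function theorem, $\gamma$ is smooth.

\step3 We estimate $G_s$ near $z_0$. Let $|z-z_0|\le\eta/2$, so that $|z|\le2\eta$ and the imaginary part of $z$ is at least $\eta/2$. If $|r|>\eta$, then $|E(z/r)|\le C\eta^3/|r|^3$. If $|r|\le\eta$, then $|E(z/r)-z^2/(2r^2)|\le C\eta/|r|$. Summing over $r$ gives
\[
G_s(z)=\tfrac12bz^2+O(\eta S(\eta)),\qquad b=\sum_{r\in\mathcal R,\ |r|\le\eta}\sgn(r)\,r^{-2}.
\]
Taking real parts at $z_0$ shows that $|b|\le C\eta S(\eta)/h$. By \eqref{P}, $|G_s|\le C\eta P$ on the whole disc.

Cauchy's estimates now give $|G_s'(z_0)|\le CP$, and $|G_s''(z)|\le CP/\eta$ for $|z-z_0|\le\eta/4$. The first bound yields $|\gamma'(\eta)|=|\partial_\eta H(z_0)|/P\le C$. The second yields
\[
\pm H(z_0\pm\varepsilon)\ge P\varepsilon-CP\varepsilon^2/\eta\ge P\varepsilon/2\qquad\text{for }0\le\varepsilon\le c_0\eta,
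\]
where $c_0$ is a small absolute constant. Together with \eqref{P}, this completes the proof. \qed

\end{document}
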